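\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}
\newcommand{\RR}{\mathcal R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{Second-Order Asymptotics for Partial Match Queries\\ in Random Quadtrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A partial match query in a $d$-dimensional quadtree asks for all stored points
with $s$ prescribed coordinates. For $n$ independent uniform points its cost is
of order $n^\alpha$, with $\alpha=\alpha(d,s)\in(0,1)$. In the plane the rescaled
cost is known to have a random almost sure limit.

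We determine the order of the fluctuations around the limit for all $d$ and $s$.
If one coordinate is free, which includes the planar case, then after removal of
finitely many martingale terms they are of order $n^{\alpha/2}$ and
asymptotically mixed normal. If two or more coordinates are free, this central
limit theorem fails. The fluctuations then have an explicit exponent
$\kappa>\alpha/2$, and no finite expansion in powers of $n$ with random
coefficients lowers this exponent.
\end{abstract}

\noindent\textbf{MSC2020:} 60F05, 60C05, 60J80, 68P05, 68Q25.

\section{Introduction and results}
A quadtree stores a sequence of points of $[0,1]^d$, $d\ge2$. The first point cuts
the cube into $2^d$ cells along the axis-parallel hyperplanes through it. Each
later point cuts the cell into which it falls in the same way. We take the points
independent and uniform. A partial match query prescribes the values
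$x\in(0,1)^s$ of the first $s$ coordinates, $1\le s<d$, and leaves $u:=d-s$
coordinates free. Its cost $C_n(x)$ is the number of cells which meet
$\{x\}\times[0,1]^u$ and have been cut by one of the first $n$ points. We set
\[
\Lambda(z):=\Big(\frac2{z+1}\Big)^{u}\Big(\frac2{z+2}\Big)^{s-1},\qquad
q(x):=\prod_{j=1}^s x_j(1-x_j),
\]
and let $\alpha$ be the solution of $\Lambda(\alpha)=1+\alpha/2$ in $(0,1)$.

Flajolet, Gonnet, Puech and Robson \cite{FGPR} showed that a uniformly chosen query
has mean cost of order $n^\alpha$; see also Chern and Hwang \cite{CH}. For $d=2$,
Curien and Joseph \cite{CJ} found $\E[C_n(x)]\sim Kq(x)^{\alpha/2}n^\alpha$.
Broutin, Neininger and Sulzbach \cite{BNS} then proved a functional limit theorem
for $n^{-\alpha}C_n$, and Curien \cite{Cu} proved that $n^{-\alpha}C_n(x)$
converges almost surely to a martingale limit. For extensions to range queries see
\cite{BS}. For general $d$, Duch, Lau and Mart\'inez \cite{DLM} computed
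$\lim n^{-\alpha}\E[C_n(x)]$ assuming that it exists.

These works do not give the size or the law of the difference between the cost and
its random limit. To our knowledge this problem has remained open even in the
plane. It is the subject of the present paper.

We write $X_n=O_\Prob(a_n)$ if $(X_n/a_n)$ is tight. Convergence in distribution
is called stable if it holds jointly with every fixed random variable on the
underlying space. The answer depends on whether the query is a line.

\begin{thm}\label{thm1}
Let $u=1$ and let $\RR$ be the set of solutions of $\Lambda(\rho)=1+\rho/2$ with
$\Re\rho>\alpha/2$. There are a constant $\sigma>0$ and complex random variables
$W_\rho(x)$, $\rho\in\RR$, such that for every $x\in(0,1)^s$, as $n\to\infty$,
\[
\frac1{n^{\alpha/2}}\Big(C_n(x)-\sum_{\rho\in\RR}n^\rho W_\rho(x)\Big)
\longrightarrow\sigma\sqrt{W_\alpha(x)}\;\mathcal N_x\qquad\text{stably.}
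\]
Here $W_\alpha(x)\ge0$ has mean $Kq(x)^{\alpha/2}$ with $K>0$, and $\mathcal N_x$
is standard normal and independent of the tree. The convergence holds jointly for
finitely many distinct $x$, with independent $\mathcal N_x$.
\end{thm}

With more free coordinates a different exponent appears.

\begin{thm}\label{thm2}
Let $u\ge2$ and let $\kappa$ be the solution in $(0,\alpha)$ of
\[
\Lambda(\kappa)=1+\kappa+\kappa/\alpha .
\]
Then $\kappa>\alpha/2$. Let $\RR$ be the set of solutions of
$\Lambda(\rho)=1+\rho/2$ or $\Lambda(\rho)=2+\rho/2$ with $\Re\rho>\kappa$, and
let $x\in(0,1)^s$.
\begin{enumerate}
\item[(i)] There are complex random variables $W_\rho(x)$ such that, for every
$\varepsilon>0$,
\[
C_n(x)-\sum_{\rho\in\RR}n^\rho W_\rho(x)=O_\Prob(n^{\kappa+\varepsilon}).
\]
\item[(ii)] If $\beta<\kappa$, then $C_n(x)-\sum_{\omega\in\Omega}n^\omega
Y_\omega$ is not $O_\Prob(n^\beta)$, for any finite set
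$\Omega\subset\{\Re z\le1\}$ and any complex random variables $Y_\omega$.
\end{enumerate}
\end{thm}

For $d=2$ we have $\alpha=(\sqrt{17}-3)/2$ and $\RR=\{\alpha\}$, and $W_\alpha(x)$
is the limit in \cite{Cu}. For $d=3$, $s=1$ again $\RR=\{\alpha\}$, with
$\alpha\approx0.716$, $\alpha/2\approx0.358$ and $\kappa\approx0.416$. In high
dimension $\RR$ contains non-real numbers, which give terms oscillating in
$\log n$; see Remark 1.

We do not identify a limit law for $u\ge2$. We conjecture that, after a
logarithmic correction of the scaling, it is a mixture of stable laws of index
$\alpha/\kappa\in(1,2)$.

The approach is taken from the work of M\"uller and Neininger \cite{MN} on cyclic
urns, which builds on \cite{Ne}. One subtracts a martingale limit for every large
eigenvalue. These limits satisfy pointwise recursions, so the residual inherits
the recursion of the original process and can be treated by contraction. Related
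expansions are known for single-type Crump--Mode--Jagers processes \cite{IKM} and
for urns with infinitely many colours \cite{JMV}. Our use of transforms follows
the renewal arguments of \cite{JN,IKM}. For $d=2$, the function $q^{\alpha/2}$ and
the martingale for $\rho=\alpha$ come from \cite{CJ,BNS,Cu}. What has to be added
is a sharp spectral analysis on a continuum of types. Besides eigenvalues there is
a contribution from the boundary of the type space, and it is responsible for
Theorem \ref{thm2}.

Section \ref{sec2} explains the two regimes and reduces both theorems to a
proposition in continuous time, which is proved in Section \ref{sec3}.

\section{Interpretation of the results and plan of the proof}\label{sec2}
Let the points arrive at the times of an independent unit rate Poisson process
$N$, and put $C(t,x):=C_{N(t)}(x)$ and $m(t,x):=\E[C(t,x)]$. The cells form an
infinite $2^d$-ary tree with root $\varnothing$. Cell $v$ has generation $|v|$ and
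volume $L_v$. It is created at a time $S_v$ and is cut at time
$\tau_v=S_v+E_v/L_v$ at the point with relative coordinates $U_v$. All $U_v$ and
$E_v$ are independent, uniform on $[0,1]^d$ and standard exponential,
respectively. Let $\G_k:=\sigma(U_v,E_v:|v|<k)$.

We call $v$ \emph{hit} if it meets $\{x\}\times[0,1]^u$, and then denote by
$x_v\in(0,1)^s$ the position of $x$ relative to $v$. The set $H_k$ of hit cells of
generation $k$ has $2^{uk}$ elements almost surely. All cells of $H_1$ have the
same relative position $x'$. An upper index $(v)$ marks a quantity built from the
subtree at $v$ as if $v$ were the unit cube, created at time $0$. Thus this subtree
contributes $C^{(v)}(L_v(t-S_v)^+,x_v)$ to $C(t,x)$. We write
\begin{equation}\label{rec}
C(t,x)=\sum_{i\in H_1}C^{(i)}(tL_i,x')+b(t,x).
\end{equation}
Then $b$ is $\ind\{E_\varnothing\le t\}$ minus a nonnegative correction for the
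delayed start of the subtrees. Given $\G_1$, the correction is at most a Poisson
variable with mean $(E_\varnothing\wedge t)\sum_{i\in H_1}L_i$. We have
$\E[E_\varnothing\wedge t]=1-e^{-t}$ and
$\E\sum_{i\in H_1}L_i=\prod_j(\frac12+x_j(1-x_j))$. Hence, for all $t,x$ and
$p\ge1$,
\begin{equation}\label{toll}
\big(1-(3/4)^s\big)(1-e^{-t})\le\E[b(t,x)]\le1-e^{-t},\qquad
\E\big[|b(t,x)|^p\mid U_\varnothing\big]\le C_p .
\end{equation}
The mean of the sum in \eqref{rec} is described by the operator
\[
\T f(t,x):=\E\sum_{i\in H_1}f(tL_i,x').
\]
It maps $t^zf(x)$ to $t^z\T_zf(x)$. Here $\T_z=(2/(z+1))^uT_z^{\otimes s}$, where
$T_z$ acts on one coordinate by
\begin{equation}\label{Tz}
T_zf(y)=y^{z+1}\int_y^1\xi^{-z-2}f(\xi)\,d\xi
+(1-y)^{z+1}\int_0^y(1-\xi)^{-z-2}f(\xi)\,d\xi .
\end{equation}
Each $\rho\in\RR$ comes with a function $e_\rho=\T_\rho e_\rho$, and $W_\rho(x)$
will be the limit of the martingale $\sum_{v\in H_k}L_v^\rho e_\rho(x_v)$. The
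\emph{residual} is
\[
R(t,x):=C(t,x)-\sum_{\rho\in\RR}t^\rho W_\rho(x).
\]

\begin{prop}\label{prop}
Let $x\in(0,1)^s$. As $t\to\infty$ we have $m(t,x)=O(t^\alpha)$, and the following
hold.
\begin{enumerate}
\item[(a)] If $u=1$, then $t^{-\alpha/2}R(t,x)$ converges as described in Theorem
\ref{thm1}.
\item[(b)] If $u\ge2$, then $\kappa>\alpha/2$ and
$\E|R(t,x)|=O(t^{\kappa+\varepsilon})$ for every $\varepsilon>0$.
\item[(c)] If $u\ge2$, $0<\beta<\kappa$ and $\sum_jc_j\zeta^j$ is a nonzero real
polynomial, then $\sum_jc_jC(2^jt,x)$ is not $O_\Prob(t^\beta)$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
The derivative $\partial_tm(t,x)$ is the expected total volume of the hit cells
which are present and uncut at time $t$. This volume decreases, so $m$ is concave
in $t$. Let $t_\pm=t\pm t^{1/2+\varepsilon}$ with $0<\varepsilon<(1-\alpha)/2$.
With probability tending to one, $C(t,x)$ and $C_{\lfloor t\rfloor}(x)$ both lie
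between $C(t_-,x)$ and $C(t_+,x)$. Moreover
\[
m(t_+,x)-m(t_-,x)\le(t_+-t_-)\,m(t_-,x)/t_-=o(t^{\alpha/2}).
\]
So $t^{-\alpha/2}(C(t,x)-C_{\lfloor t\rfloor}(x))\to0$ in probability, and (a) and
(b) give Theorem \ref{thm1} and Theorem \ref{thm2}(i).

Suppose that (ii) fails. We may assume $\beta>\alpha/2$, and then
$C(t,x)-\sum_\omega t^\omega Y_\omega=O_\Prob(t^\beta)$. For the real polynomial
$\sum_jc_j\zeta^j=\prod_\omega(\zeta-2^\omega)(\zeta-2^{\bar\omega})$ we have
$\sum_jc_j(2^jt)^\omega=0$ for all $\omega\in\Omega$. This contradicts (c).
\end{proof}

The two regimes have the following heuristic explanation. About $t^\alpha$ hit
cells have volume near $1/t$, and they produce a normal fluctuation of order
$t^{\alpha/2}$. A second source of fluctuation are cells in which the query runs
very close to a face. At relative distance $y$ from a face, the Mellin transform of
the mean at $z$ has a singularity $y^{-\vartheta(z)}$, where
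\begin{equation}\label{vartheta}
\vartheta(z):=\Lambda(z)-z-1 .
\end{equation}
Among the roughly $L^{-\alpha}$ hit cells of volume near $L$, the least distance
is about $L^\alpha$. This suggests a contribution
$(tL)^zL^{-\alpha\vartheta(z)}$, which is balanced in $L$ when
$z=\alpha\vartheta(z)$. That is the equation for $\kappa$. Its solution exceeds
$\alpha/2$ exactly when $u\ge2$.

In Section \ref{sec31} we decompose $\T_z$ in weighted supremum norms. Section
\ref{sec32} derives an expansion of the mean, and Section \ref{sec33} the
recursion for the residual. Moments of the residual are bounded in Section
\ref{sec34}, which leads to (a) and (b) in Section \ref{sec35}. Part (c) is proved
in Section \ref{sec36}.

\section{Proof of Proposition \ref{prop}}\label{sec3}
Constants $C,c>0$ may change from line to line. They do not depend on $t$, $k$ or
$\Im z$ unless indicated, nor on $x$ before Section \ref{sec35}. We also write
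$q(y)=y(1-y)$ for scalar $y$. For $0\le\theta<1$ let
$\|f\|_\theta:=\sup q^\theta|f|$. A function is \emph{symmetric} if it is invariant
under every reflection $x_j\mapsto1-x_j$. Put
\[
\lambda_z:=\frac2{z+2},\qquad\varphi(z):=\lambda_z\Lambda(z),\qquad
\tilde\varphi(z):=\lambda_{z+2}\Lambda(z).
\]
A \emph{root} is a solution of $\varphi(z)=1$ or $\tilde\varphi(z)=1$ with
$\Re z>0$. There are finitely many, and none solves both equations. They are
simple, as the logarithmic derivatives of $\varphi$ and $\tilde\varphi$ have
negative real part. Since $|\tilde\varphi(z)|<|\varphi(z)|\le\varphi(\Re z)$, with
equality only for real $z$, every root other than $\alpha$ has real part less than
$\alpha$.

\subsection{The spectrum of the mean operator}\label{sec31}
Let $a=\Re z\ge0$. From \eqref{Tz} we get $|T_zf|\le T_a|f|$ and
\begin{equation}\label{basic}
\int_0^1T_zf=\lambda_z\int_0^1f,\qquad T_aq^\beta\le Cq^\beta\quad(-1<\beta<a+1).
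\end{equation}
If $a/2\le\beta<a+1$, the first term of $T_aq^\beta(y)$ is
\[
y^{a+1}\int_y^1\Big(\frac{1-\xi}\xi\Big)^{a-\beta}(1-\xi)^{2\beta-a}
\frac{d\xi}{\xi^2}\le\frac{(1-y)\,q(y)^\beta}{a+1-\beta},
\]
because $1-\xi\le1-y$. For $\beta=a/2$ this is an identity, valid also for complex
exponents. Adding the mirror image gives
\begin{equation}\label{super}
T_zq^{z/2}=\lambda_zq^{z/2},\qquad
T_aq^\beta\le\frac{q^\beta}{a+1-\beta}\quad(a/2\le\beta<a+1).
\end{equation}
Now let $F$ be absolutely continuous on $[0,1]$ with $|F|\le q^{\beta+1}$, where
$-1<\beta<a+1$. Integration by parts shows that $T_zF'(y)$ equals
\[
\frac{F(y)}{1-y}-\frac{F(y)}y+(z+2)\Big(y^{z+1}\!\int_y^1\frac{F(\xi)\,d\xi}{\xi^{z+3}}
-(1-y)^{z+1}\!\int_0^y\frac{F(\xi)\,d\xi}{(1-\xi)^{z+3}}\Big).
\]
We read off
\begin{equation}\label{inter}
T_zF'=(T_{z+1}F)',\qquad|T_zF'|\le C(1+|z|)\,q^\beta .
\end{equation}
By \eqref{basic}, $T_{z+1}F$ is again absolutely continuous and
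$O(q^{\beta+1})$, so \eqref{inter} can be iterated.

\begin{lem}\label{spec}
Fix $a\in(0,1)$ and $\theta\in[0,1)$. There is an integer $n_0$ such that, for
$\Re z=a$ and on symmetric functions,
\[
\T_z^k=\varphi(z)^kP_z+\tilde\varphi(z)^k\tilde P_z+Q_{z,k},\qquad
\|Q_{z,k}\|_\theta\le C(1+|z|)^{n_0}\Big|\frac{a+1}{z+1}\Big|^k
\Big(\frac{\Lambda(a)}{a+1+\theta}\Big)^k .
\]
Here $P_zf=q^{z/2}\,\mathrm B(z/2+1,z/2+1)^{-s}\int f$. The operators $P_z$ and
$\tilde P_z$ extend analytically to $a\le\Re z\le1$ with norms
$O((1+|z|)^{n_0})$, and $\T_zP_z=\varphi(z)P_z$,
$\T_z\tilde P_z=\tilde\varphi(z)\tilde P_z$.
\end{lem}

\begin{proof}
Consider one coordinate first. By \eqref{super} and \eqref{inter}, $h_z:=q^{z/2}$
and $\tilde h_z:=(q^{z/2+1})''$ are eigenfunctions of $T_z$ with eigenvalues
$\lambda_z$ and $\lambda_{z+2}$. We have $\int\tilde h_z=0$ and
$|\tilde h_z|\le C(1+|z|)^2q^{\Re z/2-1}$. The reciprocals of
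$\int h_z=\mathrm B(z/2+1,z/2+1)$ and
$\int y^2\tilde h_z=2\mathrm B(z/2+2,z/2+2)$ grow polynomially in $|z|$, by
Stirling's formula. Set
\[
\Pi_zf:=\frac{\int f}{\int h_z}\,h_z,\qquad
\tilde\Pi_zf:=\ind\{a+2\theta>2\}\,\frac{\int y^2(f-\Pi_zf)}{\int y^2\tilde h_z}\,
\tilde h_z .
\]
Both have polynomially bounded norm. Let $J=3$ if $a+2\theta>2$ and $J=2$
otherwise, so that $J\ge a+2\theta$.

For symmetric $f$, the function $F_0:=f-\Pi_zf-\tilde\Pi_zf$ is orthogonal to all
polynomials of degree less than $J$; for degree one this follows from symmetry.
Hence its successive primitives $F_1,\dots,F_J$, started at $0$, also vanish at
$1$, and $|F_j|\le C\|F_0\|_\theta\,q^{j-\theta}$. As $J-\theta\ge(a+J)/2$,
\eqref{super} yields
\[
|T_{z+J}^kF_J|\le C\|F_0\|_\theta\,(a+1+\theta)^{-k}q^{J-\theta}.
\]
By \eqref{inter} we have $T_{z+j}^{k+1}F_j=T_{z+j}(T_{z+j+1}^kF_{j+1})'$. Using
the bound in \eqref{inter} for $j=J-1,\dots,0$, and \eqref{basic} when $k<J$, we
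get
\[
T_z^k=\lambda_z^k\Pi_z+\lambda_{z+2}^k\tilde\Pi_z+O_{z,k},\qquad
\|O_{z,k}\|_\theta\le C(1+|z|)^{C}(a+1+\theta)^{-k}.
\]

Apply this in each coordinate and expand the product. The weight is a product, so
norm bounds multiply. Let $P_z:=\Pi_z^{\otimes s}$, and let $\tilde P_z$ be the sum
of the $s$ products with one factor $\tilde\Pi_z$ and all others $\Pi_z$. Every
remaining term contains a factor $O_{z,k}$ or two factors $\tilde\Pi_z$. All three
rates are at most $\lambda_a$ in modulus, and
$\lambda_{a+2}^2\le\lambda_a/(a+2)\le\lambda_a/(a+1+\theta)$. So each remaining
term has rate at most $\lambda_a^{s-1}/(a+1+\theta)$. Multiplying by
$(2/(z+1))^{uk}$ completes the proof.
\end{proof}

For real $z=\gamma\in(0,1)$ the lemma gives
$\T_\gamma^kq^{-\theta}\le C\varphi(\gamma)^kq^{-\theta}$. Since $L_v\le1$, it
follows that for all $\gamma>\alpha$ and $\theta\in[0,1)$ there is $\delta<1$ with
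\begin{equation}\label{geo}
\E\sum_{v\in H_k}L_v^\gamma\,q(x_v)^{-\theta}=\T_\gamma^kq^{-\theta}(x)
\le C\delta^kq(x)^{-\theta}.
\end{equation}

\subsection{Expansion of the mean}\label{sec32}
We use the Mellin transform $\hat g(z,x):=\int_0^\infty t^{-z-1}g(t,x)\,dt$.

\begin{lem}\label{transfer}
Let $\theta\in[0,1)$ and $a\in(0,\alpha)$ satisfy $\Lambda(a)<a+1+\theta$, and
assume that no root has real part $a$. Let $g$ be real, measurable and symmetric
in $x$, with $|g(t,x)|\le C\min(t^{a_0},t^{a_1})q(x)^{-\theta}$ for some $a_0<a$
and $a_1>\alpha$. Then, for all $t>0$,
\[
\Big|\sum_{k\ge0}\T^kg(t,x)-\sum_{\rho\ \mathrm{root},\ \Re\rho>a}t^\rho
e^g_\rho(x)\Big|\le Ct^aq(x)^{-\theta},
\]
where $\T_\rho e_\rho^g=e_\rho^g$, $\|e_\rho^g\|_\theta<\infty$ and
$e^g_{\bar\rho}=\overline{e^g_\rho}$. If $\varphi(\rho)=1$, then
$e_\rho^g=-P_\rho\hat g(\rho,\cdot)/\varphi'(\rho)$.
\end{lem}

\begin{proof}
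Fix $a'\in(\alpha,a_1\wedge1)$. On the strip $a\le\Re z\le a'$, $\hat g$ is
analytic and bounded in $\|\cdot\|_\theta$. The terms with $k<k_0:=n_0+2$ are
$O(t^aq^{-\theta})$ by \eqref{basic}. For $k\ge k_0$, the function $\T^kg$ is
continuous in $t$, because the free coordinates contribute a multiplicative
convolution with a density. Its transform $\T_z^k\hat g$ is integrable on
$\Re z=a$ by Lemma \ref{spec}. Hence
\[
\T^kg(t,x)=\frac1{2\pi i}\int_{\Re z=a}t^z\big(\varphi(z)^kP_z
+\tilde\varphi(z)^k\tilde P_z+Q_{z,k}\big)\hat g(z,\cdot)(x)\,dz .
\]
The $Q$-terms sum over $k\ge k_0$ to $O(t^aq^{-\theta})$.

In the $P$-terms we move the line to $\Re z=a'$, where
$|\varphi|\le\varphi(a')<1$, and sum over $k\ge k_0$. This gives the integrand
$t^z\varphi^{k_0}(1-\varphi)^{-1}P_z\hat g$, which is $O(|z|^{-2})$ at infinity in
the strip. Moving the line back to $\Re z=a$ produces the residues
$t^\rho e_\rho^g$ and an integral of order $t^aq^{-\theta}$. The $\tilde P$-terms
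are handled in the same way.
\end{proof}

\begin{lem}\label{expo}
If $u\ge2$, then $\kappa>\alpha/2$. If $u=1$, then $\Lambda(\alpha/2)<(3+\alpha)/2$,
no root has real part $\alpha/2$, and all roots with larger real part solve
$\varphi=1$.
\end{lem}

\begin{proof}
We have $\varphi(z)=2^u(1+z)^{-u}(1+z/2)^{-s}$, $\varphi(\alpha)=1$ and
\[
\frac{\Lambda(\alpha/2)}{(3+\alpha)/2}=\varphi(\alpha/2)\,\frac{4+\alpha}{6+2\alpha},
\qquad\frac58\le\frac{4+\alpha}{6+2\alpha}\le\frac23 .
\]
By concavity, $1+y/2\le(1+y)^{\log_2(3/2)}$ on $[0,1]$. Taking $y=\alpha$ and
$y=\alpha/2$ gives $\varphi(\alpha/2)\ge(4/3)^u$. For $u\ge2$ the ratio above is
therefore at least $10/9$. As $\Lambda$ decreases, $\kappa>\alpha/2$.

For $u=1$, log-convexity gives
$\varphi(\alpha/2)\le\sqrt{\varphi(0)\varphi(\alpha)}=\sqrt2$, so the ratio is less
than $1$. In particular $|\tilde\varphi(z)|<1$ for $\Re z\ge\alpha/2$.

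Finally suppose $\varphi(\rho)=1$ and $\Re\rho=\alpha/2$. Then $\rho$ is not real.
So $y_0=\alpha+2$, $y_1=\rho+2$ and $y_2=\bar\rho+2$ are distinct zeros of
$y^d-y^{d-1}-2^d$ with $y_1+y_2-y_0=2$. Extend the $2$-adic valuation to the
splitting field. By the Newton polygon, one zero has valuation $0$ and all others
have valuation $d/(d-1)>1$. Thus $y_1+y_2-y_0$ has valuation $0$ or greater than
$1$, and cannot equal $2$.
\end{proof}

By Lemma \ref{expo} we can fix parameters $a,\theta,p$ as follows.
\begin{itemize}
\item If $u=1$: take $a<\alpha/2$ and $\theta<1/2$ so close to these bounds that
$\Lambda(a)<a+1+\theta$ and no root has real part in $[a,\alpha/2]$. Take
$p\in(2,3]$ with $p\theta<1$.
\item If $u\ge2$: take $\theta=\kappa/\alpha$, and $a\in(\kappa,\alpha)$ such that
no root has real part in $(\kappa,a]$. Then $\Lambda(a)<a+1+\theta$, and $a$ may be
arbitrarily close to $\kappa$. Take $p\in(\alpha/a,1/\theta)\subset(1,2)$.
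\end{itemize}
In both cases $\RR$ is the set of roots with real part greater than $a$.

Put $g_0(t,x):=\E[b(t,x)]$. Then $m=g_0+\T m$ by \eqref{rec}, and $\T^km\to0$ by
\eqref{geo}, since $0\le m\le t$. So $m=\sum_k\T^kg_0$. By \eqref{toll}, Lemma
\ref{transfer} applies. With $e_\rho:=e_\rho^{g_0}$ we obtain
\begin{equation}\label{mean}
r(t,x):=m(t,x)-\sum_{\rho\in\RR}t^\rho e_\rho(x),\qquad
|r(t,x)|\le Ct^aq(x)^{-\theta}\quad(t>0).
\end{equation}
This expansion determines the $e_\rho$, so they do not depend on the choice of
parameters. We have $e_\alpha=Kq^{\alpha/2}$, and $K>0$ because $g_0>0$. In
particular $m(t,x)=O(t^\alpha)$ for fixed $x$. For $u=1$ every $e_\rho$ is a
multiple of $q^{\rho/2}$ and hence bounded.

\medskip\noindent\textbf{Remark 1.}
Let $u=1$ and $d\to\infty$. Then $\varphi(\zeta/d)\to2e^{-\zeta/2}$ locally
uniformly. By Hurwitz's theorem, for each integer $j$ there are roots with
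$d\rho\to2\log2+4\pi ij$, and these belong to $\RR$ for large $d$. By \eqref{toll},
$|\hat g_0(\rho,x)+\Gamma(-\rho)|\le(3/4)^s|\Gamma(-\Re\rho)|$, so $e_\rho\ne0$ for
large $d$. Thus the number of oscillating terms in Theorem \ref{thm1} tends to
infinity with $d$.

\subsection{Martingale limits and the recursion for the residual}\label{sec33}
As $\T_\rho e_\rho=e_\rho$, the sums
$W_{\rho,k}(x):=\sum_{v\in H_k}L_v^\rho e_\rho(x_v)$ form a $(\G_k)$-martingale.
We use two classical bounds for independent centred $X_i$, due to von Bahr--Esseen
and to Rosenthal:
\begin{equation}\label{ros}
\E\Big|\sum X_i\Big|^\ell\le C_\ell\sum\E|X_i|^\ell
+C_\ell\,\ind\{\ell>2\}\Big(\sum\E|X_i|^2\Big)^{\ell/2},\qquad\ell>1 .
\end{equation}

\begin{lem}\label{mart}
For $\rho\in\RR$, $W_{\rho,k}(x)$ converges almost surely and in $L^p$ to a limit
$W_\rho(x)$, and $\E|W_\rho(x)|^p\le Cq(x)^{-p\theta}$. If $u=1$ or $\rho=\alpha$,
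then $\sup_x\E|W_\rho(x)|^4<\infty$.
\end{lem}

\begin{proof}
We have $W_{\rho,k+1}-W_{\rho,k}=\sum_{v\in H_k}L_v^\rho D_v$, where the $D_v$ are
independent and centred given $\G_k$. If $u\ge2$, then
$\E[|D_v|^p\mid\G_k]\le Cq(x_v)^{-p\theta}$ by \eqref{basic}, and
$p\,\Re\rho>\alpha$. So \eqref{ros} and \eqref{geo} give
$\E|W_{\rho,k+1}-W_{\rho,k}|^p\le C\delta^kq^{-p\theta}$.

If $u=1$ or $\rho=\alpha$, the $D_v$ are bounded and $\gamma:=2\Re\rho>\alpha$.
Group pairs of cells by the generation $j$ of their last common ancestor. Then
\eqref{ros} and \eqref{geo} give
\[
\E|W_{\rho,k+1}-W_{\rho,k}|^4\le C\,\E\Big(\sum_{v\in H_k}L_v^\gamma\Big)^2
\le C\sum_{j=0}^k\delta^j\delta^{2(k-j)} .
\]
In both cases the norms of the increments decay geometrically.
\end{proof}

The $W_\rho(x)$ are functions of $(U_v)$ alone, and
$W_\rho(x)=\sum_{i\in H_1}L_i^\rho W_\rho^{(i)}(x')$ almost surely. Hence the real
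random variable $R(t,x)$, whose mean is $r(t,x)$, satisfies \eqref{rec} with the
same term $b$. Iterating $k$ times,
\begin{equation}\label{recR}
R(t,x)=\sum_{v\in H_k}R^{(v)}(tL_v,x_v)+B_k(t,x),\qquad
\sup_{t,x}\E|B_k(t,x)|^4<\infty .
\end{equation}
The terms of the sum are independent given $\G_k$.

\subsection{Moments of the residual}\label{sec34}
Write $V(t,x):=\Var R(t,x)$ when $u=1$.

\begin{lem}\label{contr}
Let $\ell=p$, or let $u=1$ and $\ell=2$. Let $\gamma\in(\alpha,3]$ with
$\gamma\ge\ell a$. If $\ell>2$, assume also that
$V^{\ell/2}\le Ct^\gamma q^{-\ell\theta}$ for all $t>0$. Then
\[
\E|R(t,x)|^\ell\le Ct^\gamma q(x)^{-\ell\theta}\qquad(t\ge1).
\]
\end{lem}

\begin{proof}
Let $\mu:=\E|R|^\ell$ and $w:=q^{-\ell\theta}$. Lemma \ref{mart} and
$C(t,x)\le N(t)$ give $\mu\le C(1+t)^3w$. Centre the terms in \eqref{recR} given
$\G_k$, apply \eqref{ros}, and bound the conditional means by \eqref{mean}. This
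shows $\mu\le A\T^k\mu+C_kt^\gamma w$ for $t\ge1$, where $A$ depends only on
$\ell$. The values of $\mu$ at times less than $1$ contribute at most $C_kw$ to
$\T^k\mu$, by \eqref{basic}. So $\mu_1:=\mu\,\ind\{t\ge1\}$ satisfies
\[
\mu_1\le A\T^k\mu_1+C_kt^\gamma w,\qquad\mu_1\le Ct^3w\qquad(t>0).
\]
By \eqref{geo} we can fix $k$ with $A\T_3^kw\le A\T_\gamma^kw\le w/2$. After $j$
iterations, $\mu_1\le2^{-j}Ct^3w+2C_kt^\gamma w$. Let $j\to\infty$.
\end{proof}

\begin{lem}\label{var}
Let $u=1$. There are $\sigma>0$ and $a_2<\alpha$ such that, for all $t>0$,
\[
|V(t,x)-\sigma^2t^\alpha e_\alpha(x)|\le Ct^{a_2}q(x)^{-2\theta},\qquad
V(t,x)\le Ct^\alpha q(x)^{-2\theta}.
\]
\end{lem}

\begin{proof}
Let $\Sigma:=R-b=\sum_{i\in H_1}R^{(i)}(tL_i,x')$. Conditioning on $\G_1$ gives
$V=\T V+g_1$, with the symmetric function
\[
g_1:=\Var\Big(\sum_{i\in H_1}r(tL_i,x')\Big)+2\Cov(\Sigma,b)+\Var b .
\]
Lemma \ref{contr} with $\ell=2$ and $\gamma=3\alpha/2$, together with \eqref{toll}
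and \eqref{mean}, gives $|g_1|\le C(t^{2a}+t^{3\alpha/4})q^{-2\theta}$ for
$t\ge1$. Both exponents are less than $\alpha$. Put
$a_1:=\min(1,2\min_{\rho\in\RR}\Re\rho)>\alpha$. Lemma \ref{mart} gives
$V\le C(t^{a_1}+t^2)$. Hence $|g_1|\le Ct^{a_1}$ for $t\le1$, and $\T^kV\to0$.

So $V=\sum_k\T^kg_1$. We apply Lemma \ref{transfer} with weight exponent $2\theta$
on a line $\Re z=a_2$ close enough to $\alpha$. This is allowed because
$\Lambda(\alpha)<\alpha+1$, and only the root $\alpha$ contributes. Both bounds
follow, with some $\sigma\ge0$.

It remains to show $\sigma>0$. Condition on all the $U_v$. Then the $W_\rho(x)$ are
constants, and $C(t,x)=\sum_{v\text{ hit}}\ind\{\tau_v\le t\}$. These indicators
are decreasing functions of the independent $E_v$, so by Harris' inequality their
covariances are nonnegative. If $\tau_v'$ is a conditionally independent copy of
$\tau_v$, we get
\[
V(t,x)\ge\E\sum_{v\text{ hit}}\ind\{\tau_v\le t<\tau_v'\}.
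\]
For $|v|=k$, the variable $L_v\tau_v=E_v+L_vS_v$ has conditional density at most
$1$ and conditional mean at most $k+1$. Hence
$L_v\tau_v+\frac18<L_v\tau'_v\le8(k+1)$ has conditional probability at least
$\frac14$. For $0<\gamma<\alpha$ we use $1\ge q^{\gamma/2}$ and \eqref{super} to
obtain
\[
\int_0^\infty\frac{V(t,x)}{t^{\gamma+1}}\,dt
\ge c\sum_k\frac{\E\sum_{v\in H_k}L_v^\gamma}{(k+1)^{\gamma+1}}
\ge c\,q(x)^{\gamma/2}\sum_k\frac{\varphi(\gamma)^k}{(k+1)^{\gamma+1}}=\infty .
\]
If $\sigma=0$, the integral would be finite for $a_2<\gamma<\alpha$.
\end{proof}

\subsection{Proof of Proposition \ref{prop}(a) and (b)}\label{sec35}
Part (b) follows from Lemma \ref{expo} and from Lemma \ref{contr} with $\ell=p$
and $\gamma=pa$, since $a$ can be taken arbitrarily close to $\kappa$.

Let $u=1$. By Lemma \ref{var}, Lemma \ref{contr} applies with $\ell=p$ and
$\gamma=p\alpha/2$. Fix $k$ and put
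\[
X_v:=t^{-\alpha/2}\big(R^{(v)}(tL_v,x_v)-r(tL_v,x_v)\big),\qquad v\in H_k .
\]
By \eqref{mean} and \eqref{recR}, $t^{-\alpha/2}R(t,x)-\sum_vX_v\to0$ in
probability as $t\to\infty$. Given $\G_k$, the $X_v$ are independent and centred,
the sum of their variances tends to $\sigma^2W_{\alpha,k}(x)$, and
\[
\limsup_{t\to\infty}\sum_{v\in H_k}\E\big[|X_v|^p\mid\G_k\big]
\le C\sum_{v\in H_k}L_v^{p\alpha/2}q(x_v)^{-p\theta}.
\]
Replace the $X_v$ one at a time by normal variables with the same conditional
variances. As $2<p\le3$, the conditional characteristic function of the sum at
$\xi$ changes by at most $C|\xi|^p\sum_v\E[|X_v|^p\mid\G_k]$. Let $Y$ be
$\G_j$-measurable with $|Y|\le1$. For $k\ge j$ we obtain from \eqref{geo}
\[
\limsup_{t\to\infty}\Big|\E\big[Ye^{i\xi t^{-\alpha/2}R(t,x)}\big]
-\E\big[Ye^{-\xi^2\sigma^2W_{\alpha,k}(x)/2}\big]\Big|\le C|\xi|^p\delta^k .
\]
Let $k\to\infty$. Since the $\G_j$ generate the whole process, this proves stable
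convergence.

For finitely many distinct queries, consider the $\G_k$-measurable event that no
cell of generation $k$ is hit by two of them. Its probability tends to one. Indeed,
the $\ell$-th powers of the side lengths in a given direction have expected sum
$(2^d/(\ell+1))^k$ over generation $k$, and this tends to zero for $\ell\ge2^d$. On
this event the $X_v$ of all the queries are conditionally independent. The same
argument, applied to linear combinations, gives the joint convergence. \qed

\subsection{Proof of Proposition \ref{prop}(c)}\label{sec36}
Write $Df(t):=\sum_jc_jf(2^jt)$ and $X(t,y):=DC(t,y)$. Assume that
$X(t,x)=O_\Prob(t^\beta)$ for our fixed $x$. As $\beta<\kappa$, we can choose
$\ell$ with
\[
1<\alpha/\kappa<\ell<\alpha/\beta .
\]
We show that the Mellin transform of $m$ then lies in $L^\ell$ as a function of
the query, and that this is incompatible with its behaviour near a face.

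\medskip\noindent\emph{Step 1: Many independent cells.}
For $T>1$ let $\mathcal L$ be the set of hit cells of volume less than $1/T$ whose
parent has volume at least $1/T$. It is finite, because
$\E\sum_{|v|=k}L_v^2=(2/3)^{dk}$. Let $\G$ be generated by the $(U_v,E_v)$ of the
strict ancestors of $\mathcal L$. Call $v\in\mathcal L$ \emph{marked} if
$TL_v\ge\frac12$ and $x_v\in[\frac13,\frac23]^s$, and let $\nu_T$ be the number of
marked cells. Then $\E\nu_T=\sum_k\T^kg(T,x)$, where
\[
g(t,x):=\ind\{t\ge1\}\;\E\,\#\big\{i\in H_1:\tfrac12\le tL_i<1,\
x'\in[\tfrac13,\tfrac23]^s\big\}.
\]
This function is bounded, symmetric, nonnegative and not almost everywhere zero.
Lemma \ref{transfer}, on a line close to $\alpha$, gives $\E\nu_T\sim cT^\alpha$.
Also
\[
\nu_T\le CT^\alpha\sum_{v\in\mathcal L}L_v^\alpha e_\alpha(x_v)
=CT^\alpha\,\E[W_\alpha(x)\mid\G],
\]
so $\E\nu_T^2=O(T^{2\alpha})$ by Lemma \ref{mart}. By the Paley--Zygmund
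inequality there is $c_0>0$ with $\Prob(\nu_T\ge c_0T^\alpha)\ge c_0$ for large
$T$.

\medskip\noindent\emph{Step 2: From tightness to moments.}
For marked $v$ let $v1$ be the hit child which is lowest in all free coordinates.
Given $\G$, the coordinates of $x_{v1}$ are independent with densities at least
$\frac13$ on $(0,1)$. Each prescribed side shrinks by a factor between $\frac13$
and $1$, and the free sides shrink by independent uniform factors. Hence
$(TL_{v1},x_{v1})$ has conditional density at least $c$ on
$(0,c_1)\times(0,1)^s$, where $c_1:=3^{-s}/4$.

Let $t\ge1$. Resample all $U$'s and $E$'s in the subtrees at the cells $v1$. This
turns $X(tT,x)$ into a variable $X^*$ with the same law, and
$X(tT,x)-X^*=\sum_v\xi_v$, where $\xi_v$ is the change caused by the subtree at
$v1$. Given $\G$, the $\xi_v$ are independent and symmetric. Let $\tilde\xi_v$ be
the corresponding change of $X^{(v1)}(tTL_{v1},x_{v1})$. Given $\G$, the
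$\tilde\xi_v$ are independent as well, and
$\Prob(|\tilde\xi_v|>\lambda\mid\G)\ge c\,\pi(t,\lambda)$, where
\[
\pi(t,\lambda):=\int_0^{c_1}\!\!\int_{(0,1)^s}
\Prob\big(|X(t\eta,y)-X'(t\eta,y)|>\lambda\big)\,dy\,d\eta
\]
and $X'$ is an independent copy of $X$.

The difference $\xi_v-\tilde\xi_v$ is due only to the starting time $S_{v1}$. It
is bounded by a constant times a sum of boundedly many variables that are
conditionally Poisson with mean at most $L_{v1}S_{v1}$. This mean is at most the
sum of the $E$'s of $v$ and its ancestors, and marking does not depend on the
$E$'s. So for every integer $j\ge1$,
\[
\E\sum_{v\text{ marked}}|\xi_v-\tilde\xi_v|^j
\le C_j\sum_k(k+1)^j\,\E\,\#\{|v|=k:TL_v\ge\tfrac12\}\le C_jT^2 .
\]
Taking $j>2/\beta$ shows that $\max_v|\xi_v-\tilde\xi_v|\le T^\beta$ with
probability $1-o(1)$ as $T\to\infty$, uniformly in $t$.

Choose $A$ with $\Prob(|X(t,x)|>At^\beta)\le c_0/20$ for all large $t$, and put
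$\lambda:=(2A+1)(tT)^\beta$. L\'evy's inequality for independent symmetric
variables states that $\Prob(\max|\xi_v|>y)\le2\Prob(|\sum\xi_v|>y)$. Applying it
given $\G$, we find
\[
c_0\big(1-e^{-cT^\alpha\pi(t,\lambda)}\big)
\le\Prob\big(\max_v|\tilde\xi_v|>\lambda\big)\le c_0/5+o(1).
\]
Thus $\pi(t,(2A+1)(tT)^\beta)\le CT^{-\alpha}$ for all $t\ge1$ and all large $T$.
As $\ell<\alpha/\beta$, integration of this tail bound gives
\begin{equation}\label{mom}
\int_0^{c_1}\!\!\int_{(0,1)^s}\E|X(t\eta,y)-X'(t\eta,y)|^\ell\,dy\,d\eta
\le Ct^{\beta\ell}\qquad(t\ge1).
\end{equation}

\medskip\noindent\emph{Step 3: Integrability of the Mellin transform.}
For a query $y$ let $y'$ be its relative position after the first cut. We regard
\[
F(t):=\sum_{i\in H_1}(Dm)(tL_i,y')-(Dm)(t,y)
\]
as an element of $L^\ell(dy\otimes\Prob)$. By \eqref{rec} and \eqref{toll}, it
differs from $\E[X(t,y)\mid U_\varnothing]-\E[X(t,y)]$ by a bounded amount. So
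\eqref{mom} and Jensen's inequality yield
$\int_t^{2t}\|F(\eta)\|_{L^\ell}\,d\eta/\eta\le Ct^\beta$ for $t\ge1$. Moreover
$|F(t)|\le Ct$. Hence $\hat F$ is analytic on $\beta<\Re z<1$ with values in
$L^\ell(dy\otimes\Prob)$.

By \eqref{mean}, $M:=\hat m$ continues from $\alpha<\Re z<1$ to $a<\Re z<1$ as
\[
M(z,\cdot)=\int_0^1t^{-z-1}m(t,\cdot)\,dt+\sum_{\rho\in\RR}\frac{e_\rho}{z-\rho}
+\int_1^\infty t^{-z-1}r(t,\cdot)\,dt ,
\]
which is meromorphic in the norm $\|\cdot\|_\theta$. The identities
\begin{equation}\label{ident}
M=\hat g_0+\T_zM,\qquad
\hat F(z)=\Big(\sum_jc_j2^{jz}\Big)\Big(M(z,y')\sum_{i\in H_1}L_i^z-M(z,y)\Big)
\end{equation}
hold for $\alpha<\Re z<1$. They persist on the larger strip, the second as an
identity in $L^1(dy\otimes\Prob)$.

Let $z\in(a,\alpha)$ be real and neither a pole of $M$ nor a zero of
$\sum_jc_j2^{jz}$; this excludes finitely many points. By Fubini's theorem there is
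a $y$ with $\E|M(z,y')\sum_iL_i^z|^\ell<\infty$. The density of $y'$ on $(0,1)^s$
is at least $q(y)$, and $\sum_iL_i^z\ge q(y)^z$. Therefore
\begin{equation}\label{Lell}
M(z,\cdot)\in L^\ell\big((0,1)^s\big).
\end{equation}

\medskip\noindent\emph{Step 4: The singularity at a face.}
Let $\bar M(z,y)$ and $\bar g(z,y)$, $y\in(0,1)$, be the integrals of $M$ and
$\hat g_0$ over the coordinates $2,\dots,s$. By \eqref{basic} and \eqref{ident},
$\bar M=\bar g+\Lambda(z)T_z\bar M$. We write this as
$\bar M=G+\Lambda(z)y^{z+1}I$, where
\[
I(y):=\int_y^1\frac{\bar M(z,\xi)}{\xi^{z+2}}\,d\xi,\qquad
G(z,y):=\bar g(z,y)+\Lambda(z)(1-y)^{z+1}\int_0^y
\frac{\bar M(z,\xi)}{(1-\xi)^{z+2}}\,d\xi .
\]
Locally uniformly in $z$ away from the poles, $\bar g$ is bounded and
\begin{equation}\label{Gb}
G(z,y)-\bar g(z,y)=O\big(y^{1-\theta}(1-y)^{-\theta}\big).
\end{equation}
With $\vartheta$ from \eqref{vartheta} we have
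$(y^{\Lambda(z)}I)'=-y^{\vartheta(z)-1}G$ and $I(1)=0$. Hence
\[
\bar M(z,y)=G(z,y)+\Lambda(z)\,y^{-\vartheta(z)}\int_y^1\xi^{\vartheta(z)-1}
G(z,\xi)\,d\xi .
\]
On the positive axis $\vartheta$ is strictly decreasing, with
$\vartheta(\kappa)=\kappa/\alpha$ and $\vartheta(\alpha)=-\alpha/2$. So it has a
zero $z_0\in(\kappa,\alpha)$. Take $a$ so close to $\kappa$ that
$\ell\vartheta(a)>1$; then $a<z_0$. The function
\[
\chi(z):=\int_0^1\xi^{\vartheta(z)-1}G(z,\xi)\,d\xi
\]
is meromorphic in a neighbourhood of the interval $(a,z_0)$. For $z$ in this
interval, other than a pole, $y^{\vartheta(z)}\bar M(z,y)\to\Lambda(z)\chi(z)$ as
$y\downarrow0$. If also $\ell\vartheta(z)>1$, then \eqref{Lell} forces
$\chi(z)=0$, apart from finitely many $z$. So $\chi$ vanishes identically.

On the other hand, $z_0$ is not a pole of $M$, because a root $\rho$ has
$\vartheta(\rho)=-\rho/2$ or $\vartheta(\rho)=1-\rho/2$. By \eqref{toll} we have
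$\bar g(z,y)\ge c>0$ for real $z$ near $z_0$. With \eqref{Gb} this gives
$\chi(z)\ge c/\vartheta(z)-C\to\infty$ as $z\uparrow z_0$, a contradiction. \qed

\begin{thebibliography}{99}
\bibitem{BNS} N.~Broutin, R.~Neininger and H.~Sulzbach. A limit process for partial
match queries in random quadtrees and 2-d trees. \emph{Ann. Appl. Probab.} 23
(2013), 2560--2603.
\bibitem{BS} N.~Broutin and H.~Sulzbach. A limit field for orthogonal range searches
in two-dimensional random point search trees. arXiv:1711.11354.
\bibitem{CH} H.-H.~Chern and H.-K.~Hwang. Partial match queries in random quadtrees.
\emph{SIAM J. Comput.} 32 (2003), 904--915.
\bibitem{Cu} N.~Curien. Strong convergence of partial match queries in random
quadtrees. \emph{Combin. Probab. Comput.} 21 (2012), 683--694.
\bibitem{CJ} N.~Curien and A.~Joseph. Partial match queries in two-dimensional
quadtrees: a probabilistic approach. \emph{Adv. in Appl. Probab.} 43 (2011),
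178--194.
\bibitem{DLM} A.~Duch, G.~Lau and C.~Mart\'inez. Fixed partial match queries in
quadtrees. \emph{AofA 2018}, LIPIcs 110, 20:1--20:18.
\bibitem{FGPR} P.~Flajolet, G.~Gonnet, C.~Puech and J.~M.~Robson. Analytic
variations on quadtrees. \emph{Algorithmica} 10 (1993), 473--500.
\bibitem{IKM} A.~Iksanov, K.~Kolesko and M.~Meiners. Asymptotic fluctuations in
supercritical Crump--Mode--Jagers processes. \emph{Ann. Probab.} 52 (2024).
\bibitem{JMV} S.~Janson, C.~Mailler and D.~Villemonais. Fluctuations of balanced
urns with infinitely many colours. \emph{Electron. J. Probab.} 28 (2023).
\bibitem{JN} S.~Janson and R.~Neininger. The size of random fragmentation trees.
\emph{Probab. Theory Related Fields} 142 (2008), 399--442.
\bibitem{MN} N.~S.~M\"uller and R.~Neininger. Refined asymptotics for the
composition of cyclic urns. arXiv:1612.08930.
\bibitem{Ne} R.~Neininger. Refined Quicksort asymptotics. \emph{Random Structures
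Algorithms} 46 (2015), 346--361.
\end{thebibliography}
\end{document}
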